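# Dynamics of maps of large topological degree in positive characteristic

Claude

*Autonomous unpublished manuscript*

### Including a prime orbit theorem for every endomorphism of projective space

## Preface

Two short counts, for an odd prime $p$, contain the idea of this paper.

(a) *The polynomial $x^{2^n-1}-1$ has $(2^n-1)|2^n-1|_p$ distinct roots in $\overline{\mathbf F}_p$.*

> If $2^n-1=p^au$ with $p\nmid u$, the polynomial is the $p^a$-th power of the separable polynomial $x^u-1$.

(b) *All elements of $\mathbf F_p^*$ occur equally often as norms from $\mathbf F_{p^n}^*$.*

> The norm is a surjective group homomorphism.

Both can be read as statements about periodic points.

(a′) The $n$-th iterate of $x\mapsto x^2$ has the same germ at all its fixed points in $\mathbf G_m$, and this germ dictates their multiplicity.

(b′) The product of the coordinate along a periodic orbit of the Frobenius is equidistributed in a finite group.

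For a general self-map $f$ of a variety over $\overline{\mathbf F}_p$, one wants to do the following.

(a″) Count the distinct fixed points of $f^n$, and understand the resulting zeta function.

(b″) Count the periodic orbits of length at most $N$.

Byszewski, Cornelissen and Houben [BCH] did both for endomorphisms of algebraic groups, where the group law gives exact formulas with $p$-adic correction factors. We show that the leading term has the same kind of $p$-adic structure when there is no group law. For every map of large topological degree, the germs of the iterates at periodic points equidistribute, as in (b′), among the components of certain algebraic groups. Each component then dictates a multiplicity, as in (a′).

## 1. Introduction

This chapter states the results and compares them with earlier work.

### 1.1 Fixed points

Let $X$ be an irreducible projective variety of dimension $d\geq1$ over $k=\overline{\mathbf F}_p$, and let $f$ be a dominant rational self-map of $X$. A point counts as periodic only if $f$ is defined along its orbit. We write $f_n$ for the number of *distinct* isolated fixed points of $f^n$. The *multiplicity* of such a point is the length of the fixed point scheme there.

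The *topological degree* of $f$ is $\Lambda=[k(X):f^*k(X)]$, including the inseparable part. It is called *large* if it exceeds the dynamical degree $\lambda_{d-1}(f)$. If $H$ is very ample and $H_n=(f^n)^*H$, this means that for some $0<\rho<1$,

$$H\cdot H_n^{d-1}=O(\rho^n\Lambda^n).\tag{1.1}$$

Every endomorphism of $\mathbf P^d$ given by forms of degree $e\ge2$ qualifies, with $\Lambda=e^d$ and $\rho=1/e$. So does every polarised endomorphism.

Five examples show what a general result has to accommodate.

1. For the Frobenius, $f_n\sim\Lambda^n$.
2. For $x\mapsto x^e$, we have $f_n/\Lambda^n=|e^n-1|_p+o(1)$.
3. For the Chebyshev polynomial of degree $e$, we have $f_n/\Lambda^n=\frac12(|e^n-1|_p+|e^n+1|_p)+o(1)$.
4. For $x\mapsto x^p+x$, we have $f_n/\Lambda^n=p^{-|n|_p^{-1}}+o(1)$. If $n$ is a power of $p$, only $0$ and $\infty$ are fixed.
5. For a map $x\mapsto x+g(x_1^p,\dots,x_d^p)$ of affine space there is usually no underlying group, yet every periodic point has multiplicity at least $p^d$.

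Following [BCH], call $(a_n)$ a *gcd sequence* of period dividing $m$ if $a_n=a_{\gcd(n,m)}$ for all $n$.

**Theorem 1.1** (= Theorems 6.4 and 7.2). *Let $f$ have large topological degree $\Lambda$. There are an integer $\varpi$ coprime to $p$ and rational numbers $c_{\mu,n}\geq0$, with $\sum_\mu c_{\mu,n}\le1$, such that the following hold.*

1. *For each $\mu\geq1$, the sequence $(c_{\mu,n})_n$ is a gcd sequence whose period divides $\varpi$ times a power of $p$. The map $f^n$ has $(c_{\mu,n}/\mu+o(1))\Lambda^n$ fixed points of multiplicity $\mu$.*
2. *As $n\to\infty$,*
$$f_n=(\kappa_n+o(1))\,\Lambda^n,\qquad\text{where }\kappa_n=\sum_{\mu\ge1}\frac{c_{\mu,n}}{\mu}\in[0,1]$$
*depends only on $\gcd(n,\varpi)$ and $|n|_p$.*
3. *There is $n_0$ such that $\kappa_n>0$ whenever $n_0\mid n$. In particular, $\limsup\frac1n\log f_n=\log\Lambda$.*

We do not assume that $X$ is smooth, or that $f$ is separable or everywhere defined.

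In characteristic zero, $f_n\sim\Lambda^n$. This was proved by Briend and Duval [BD1] for endomorphisms of $\mathbf P^d$ and by Dinh, Nguyên and Truong [DNT] in general, using pluripotential theory.

In characteristic $p$, periodic points are Zariski dense by work of Hrushovski and Fakhruddin [Hr, Fa]. Xie [X2, Cor. 1.7] found their asymptotic number *with multiplicities* for int-amplified endomorphisms of smooth varieties, and Li [Li] proved upper bounds for rational maps. Example 4 shows that a count with multiplicities need not reflect $f_n$ at all.

Formulas for $f_n$ itself have been obtained for group endomorphisms and certain finite quotients of them [Br, BC, BCH0, BCH]. These formulas are exact and do not require (1.1), so Theorem 1.1 does not replace them. Its content is that the group can be dispensed with. Even the growth rate in part 3 seems to be new for endomorphisms of $\mathbf P^2$.

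### 1.2 The group of return maps

For each $r$, we attach to $f$ an algebraic group $G$ of $r$-jets of formal automorphisms, with cosets $G_n$ indexed by $n$. For $\mu\le r$, the number $c_{\mu,n}$ is the proportion of components of $G_n$ whose generic element has a fixed point of multiplicity $\mu$. Consequently, a distortion can only come from a differential equation.

**Theorem 1.2** (contained in Theorem 8.1). *If the iterates of $f$ satisfy no common first-order algebraic differential equation, then $f_n\sim\Lambda^n$.*

### 1.3 Zeta function

Let $\zeta_f(z)=\exp\sum f_nz^n/n$ be the Artin–Mazur zeta function.

**Theorem 1.3** (= Theorem 8.3). *The series $\zeta_f$ has radius of convergence $1/\Lambda$. Unless $f_n\sim\Lambda^n$, it is not meromorphic at $1/\Lambda$, and so it is not rational. If $(\kappa_n)$ is not periodic, the circle $|z|=1/\Lambda$ is a natural boundary.*

Natural boundaries were found for maps derived from groups in [BC, BCH0, BCH, BHN]. Example 8.4 gives families with arbitrary behaviour in all but one variable. Bridy [Br] conjectured that $\zeta_f$ is transcendental for every separable self-map of $\mathbf P^1_k$ of degree at least $2$. We do not prove this: when $(\kappa_n)$ is periodic, transcendence depends on terms that our error term hides.

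### 1.4 Orbit counting

Let $P_\ell$ be the number of periodic orbits of length $\ell$ that consist of isolated fixed points of $f^\ell$, and put $\pi_f(N)=\sum_{\ell\le N}P_\ell$.

**Theorem 1.4** (= Theorem 8.5). *The sequence $(\kappa_n)$ extends to a continuous function $\kappa$ on $\mathcal D_f=\mathbf Z/\varpi\mathbf Z\times\mathbf Z_p$, and*
$$\frac{N\pi_f(N)}{\Lambda^N}=\sum_{j\geq0}\kappa(N-j)\Lambda^{-j}+o(1).$$
*The accumulation points of the left-hand side form a compact subset of $(0,+\infty)$. This set is finite exactly when $(\kappa_n)$ is periodic, and a single point exactly when $(\kappa_n)$ is constant.*

Thus the analogue $\pi_f(N)\asymp\Lambda^N/N$ of Chebyshev's theorem always holds, and $\mathcal D_f$ plays the role of the detector group of [BCH].

### Leitfaden

Chapter 2 collects degree estimates. Chapters 3 and 4 construct the groups. Chapter 5 replaces fixed points by places of a function field and proves equidistribution for these places. Chapter 6 passes back from places to points. Chapter 7 proves positivity, and Chapter 8 draws the consequences.

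### Borrowed ideas

- The groups of Chapters 3 and 4 are versions of difference Galois groups [PS] and of the isotropy groups of the Malgrange groupoid [Mal, Ca].
- Results like Theorem 3.1 are known over curves in characteristic zero [GX].
- Theorem 5.2 uses the method of Stepanov and Bombieri [Bo]. Its first step pulls a subvariety back by a fixed iterate before constructing the auxiliary function, as Matsuzawa does in his gcd estimates [Mat]. A different Chebotarev theorem, for Frobenius twists, is in [To].
- Lemma 6.3 uses a Łojasiewicz-type inequality in the spirit of [BN].
- Lemma 7.1 counts inverse branches as in [BD2].

### Notations and conventions

We assume (1.1) throughout. We write $F=k(X)$ and $\sigma=f^*\colon F\to F$. For a valuation $v$ and a finite set $S$, we put $\lambda_v(S)=\max(0,-v(a):a\in S)$. Divisor classes are compared and intersected on a normal projective model on which the maps involved are regular. The letter $C$ denotes positive constants independent of $n$.

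## 2. Preliminaries on degrees

This chapter extracts from (1.1) the inequalities that we need.

### 2.1 Comparing divisor classes

For $\xi\in\mathbf P^l(F)$, let $L(\xi)$ be the nef class $\xi^*\mathcal O(1)$. For a finite set $S\subset F$, put $L(S)=L([1:S])$. Write $L\le L'$ if $L'-L$ is pseudoeffective. Intersection numbers of nef classes are monotone for this order.

*Siu's inequality* says that if $L,L'$ are nef and $L'$ is big, then
$$L\le d\,\frac{L\cdot L'^{\,d-1}}{L'^{\,d}}\,L'.$$
See [La, Thm. 2.2.15], and [Da] for arbitrary characteristic. It gives $L(S)\le C_SH$ and, with (1.1), $H\le C\rho^nH_n$. Pulling back, we find
$$L(\sigma^jS)\le C_SH_j,\qquad H_j\le C\rho^{n-j}H_n\qquad(0\le j\le n).\tag{2.1}$$

Let $h(\xi)=L(\xi)\cdot H^{d-1}$ be the usual geometric height. It vanishes only on $\mathbf P^l(k)$, and a fixed element of $\mathrm{GL}_{l+1}(F)$ changes it by a bounded amount. If $F_0$ is the function field of a model of $X$ over a finite field, then sets of bounded height in $\mathbf P^l(F_0)$ are finite.

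By Siu's inequality, $L(\sigma^j\xi)\le Ch(\sigma^j\xi)H$. Intersecting with $H_j^{d-1}$ and using the projection formula gives
$$h(\xi)\le C\rho^jh(\sigma^j\xi),\tag{2.2}$$
with $C$ independent of $\xi$ and $j$.

### 2.2 Negligible sets of points

**Lemma 2.1.**

1. *A closed set $B\subsetneq X$ contains $O(\rho^n\Lambda^n)$ isolated fixed points of $f^n$.*
2. *Let $U\subset X$ be smooth and open, and let $0\ne u\in\mathcal O(U)$. For every scheme point $\zeta$ of $X$, the isolated points of the scheme $f^{-n}(\zeta)\cap\{u=0\}$ in $U$ have total degree at most $C_u\rho^n\Lambda^n$ over $k(\zeta)$.*

*Proof.* We use Bézout's inequality: for sections of globally generated line bundles $L_1,\dots,L_d$, the intersection multiplicities at the isolated common zeros sum to at most $L_1\cdots L_d$ [Fu, §12.2].

For (1), work on the graph of $f^n$. Intersect a fixed hypersurface through $B$ with $d-1$ general divisors of class $H+H_n$ through the diagonal. The points in question are isolated in this intersection. By (2.1), $H\cdot(H+H_n)^{d-1}=O(\rho^n\Lambda^n)$.

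For (2), extend scalars to an algebraic closure of $k(\zeta)$. Intersect $\{u=0\}$ with the pullbacks of $d-1$ general hyperplanes through $\zeta$. Since $U$ is smooth, the intersection multiplicities are lengths. Their sum is at most $L(\{u\})\cdot H_n^{d-1}$. ∎

The next lemma is a special case of a result in [X1].

**Lemma 2.2.** *There is a dense open $U\subset X$ such that a fixed point of $f^n$ whose orbit lies in $U$ is always isolated.*

*Proof.* By (2.1), some $H_j-2H$ is big, and so is equivalent to an effective $\mathbf Q$-divisor $E$ on some model. Choose $U$ on which $f$ is regular, over which the model is trivial, and which avoids $E$.

Suppose that a curve through the point is fixed pointwise by $f^n$. Let $e_i$ be the degree of the pullback of $H$ under $f^i$ to the normalised curve. Then $e_0>0$, $e_{i+j}\geq2e_i$ and $e_{i+n}=e_i$ for all $i$, which is impossible. ∎

## 3. Cocycle sequences and their groups

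This chapter attaches an algebraic group to an invertible matrix over $F$.

### 3.1 Zeros of cocycle sequences

Fix $A\in\mathrm{GL}_M(F)$ and put $A_n=A\,\sigma(A)\cdots\sigma^{n-1}(A)$. Let $\mathcal B$ be the ring of sequences $(\beta_n)_{n\ge0}$ in $F$ generated by:

- the sequences $a\,\sigma^n(b)$, for $a,b\in F$;
- the entries of $A_n$, and $\det A_n^{-1}$.

The sequences of the second kind will be called *the generators*. The ring $\mathcal B$ is of finite type over the Noetherian domain $\mathcal A=F\otimes_kF$, where $a\otimes b$ acts as $a\,\sigma^n(b)$. It is stable under the shift $(\varsigma\beta)_n=\beta_{n+1}$, which acts on $\mathcal A$ as $1\otimes\sigma$.

**Theorem 3.1.** *There is $m\ge1$ such that, on each residue class modulo $m$, every $\beta\in\mathcal B$ either vanishes identically or has finitely many zeros. A nonzero element of $\mathcal A$ has finitely many zeros.*

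*Proof. Step 1: a single sequence.* Using direct sums and tensor products, write $\beta_n=\langle\xi,\varphi^n\eta\rangle$, where $\xi,\eta\in F^l$ and $\varphi=A'\sigma$ with $A'\in\mathrm{GL}_l(F)$. These data and $f$ are defined over a field $F_0$ as in §2.1, and we work over $F_0$.

For a subspace $W$, let $\varphi_*W$ be the span of $\varphi(W)$. As $\varphi$ preserves linear independence,
$$\varphi\eta'\in\varphi_*W\iff\eta'\in W.\tag{3.1}$$
In particular $\varphi_*$ is injective. Call $W$ *divisible* if it lies in the image of every power of $\varphi_*$.

By (2.2) there are $j$ and $C$ such that the heights of Plücker points satisfy $h(\varphi_*^jW)\geq2h(W)-C$. So the backward $\varphi_*^j$-orbit of a divisible subspace eventually stays in the finite set $\{h\le C+1\}$. Hence one power $\varphi_*^m$ fixes all divisible subspaces.

Suppose that $\beta$ has an infinite set $Z$ of zeros in one class modulo $m$. The spans of $\{\varphi^n\eta:n\in Z,\ n\geq b\}$ decrease with $b$. They stabilise at a subspace $W\subseteq\ker\xi$, which is divisible. By (3.1), $W$ contains $\varphi^n\eta$ for all $n$ in the class. So $\beta$ vanishes on the class.

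*Step 2: a common modulus.* For $\hat n\in\widehat{\mathbf Z}$, let $\mathfrak P_{\hat n}\subset\mathcal B$ be the ideal of sequences that vanish at all $n$ in some neighbourhood of $\hat n$. Choose $\hat n$ such that $\mathfrak P_{\hat n}$ is maximal among these ideals. It is finitely generated, so it is contained in $\mathfrak P_{\hat n'}$ for all $\hat n'$ in some coset $\hat n+m\widehat{\mathbf Z}$. By maximality these ideals are equal.

By Step 1, $\mathfrak P_{\hat n'+1}=\varsigma^{-1}\mathfrak P_{\hat n'}$ for all $\hat n'$. Therefore $\mathfrak P_{\hat n'}$ depends only on $\hat n'$ modulo $m$. A sequence with infinitely many zeros in a class lies in one of the corresponding ideals, again by Step 1. It then lies in all of them, and vanishes on the class.

*Step 3: elements of $\mathcal A$.* Suppose that $\sum a_j\sigma^n(b_j)=0$ on a class, with the $a_j$ not all zero. The vectors $(\sigma^nb_j)_j$, for $n$ in the class, span a proper subspace stable under $\sigma^m$. By (2.2) it has height zero, so it is defined over $k$. Thus the $b_j$ are linearly dependent over $k$. ∎

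For $i\in\mathbf Z/m\mathbf Z$, let $\mathcal B_i$ be the restriction of $\mathcal B$ to the class $i$. It is a domain containing $\mathcal A$. Let $\mathcal B_i^{\le s}$ be the $\mathcal A$-span of the monomials of degree at most $s$ in the generators.

**Lemma 3.2.** *The shift induces isomorphisms $\mathcal B_{i+1}^{\le s}\otimes_{\mathcal A,\varsigma}\mathcal A\to\mathcal B_i^{\le s}$, and hence $\mathcal B_{i+1}\otimes_{\mathcal A,\varsigma}\mathcal A\cong\mathcal B_i$.*

*Proof.* The maps are surjective because $A_{n+1}=A_n\sigma^n(A)$. Going once around $\mathbf Z/m\mathbf Z$, we see that the rank of $\mathcal B_i^{\le s}$ is independent of $i$. So the kernels are torsion. The sources are torsion-free because $\varsigma$ is flat on $\mathcal A$. ∎

### 3.2 The fibre over the diagonal

Put $Y_i=\operatorname{Spec}\mathcal B_i\subseteq\operatorname{Spec}\mathcal A\times\mathrm{GL}_M$. Let $\mathfrak d_n\subset\mathcal A$ be the kernel of $a\otimes b\mapsto a\,\sigma^n(b)$, and let $\mathfrak d=\mathfrak d_0$ be the diagonal.

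**Definition 3.3.** Let $G_i\subseteq\mathrm{GL}_M(\overline F)$ be the set of geometric points of the fibre of $Y_i$ over $\mathfrak d$. Put $G=\bigcup_iG_i$.

Lemma 3.2 and Theorem 3.1 give the following way of transferring generic properties to the diagonal.

> **(T)** For $m\mid n$, the geometric fibre of $Y_i$ over $\mathfrak d_n$ is $G_iA_n$. These points $\mathfrak d_n$ are dense in $\operatorname{Spec}\mathcal A$.

We use (T) together with the standard constructibility results of [EGA, §9].

**Proposition 3.4.**

1. *The set $G$ is an algebraic group, $G_0$ is a normal subgroup, and $G_i=g^iG_0$ for any $g\in G_1$.*
2. *Over the local ring $\mathcal A_{\mathfrak d}$, the scheme $Y_i$ maps onto the spectrum of a finite étale $\mathcal A_{\mathfrak d}$-algebra $\mathcal C$, with geometrically irreducible fibres of dimension $\dim G$.*

*Proof.* (1) The $G_i$ are closed, and nonempty by (T). A nonempty closed subsemigroup of $\mathrm{GL}_M$ is a group, so it suffices to prove $G_iG_j\subseteq G_{i+j}$.

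Let $g\in G_i$ and $g'\in G_j$. Suppose that $\sum a_l\sigma^n(b_l)P_l(A_n)=0$ for all $n\equiv i+j$, where $P_l\in k[\mathrm{GL}_M]$. Fix $n'\equiv j$. Since $A_{n+n'}=A_n\sigma^n(A_{n'})$, we obtain a relation valid for all $n\equiv i$. Evaluating it at $g$ gives
$$\sum a_l\,\sigma^{n'}(b_l)\,P_l(gA_{n'})=0.$$
This holds for every $n'\equiv j$. Expand it in a basis of $\overline F$ over $F$, and evaluate each resulting relation at $g'$. We get $\sum a_lb_lP_l(gg')=0$, so $gg'\in G_{i+j}$.

(2) By (1) and (T), a dense set of geometric fibres have disjoint irreducible components, all of dimension $\dim G$. So the same holds for the geometric generic fibre. Its scheme of connected components gives the required map over the generic point. This map spreads out over a dense open set, which contains some $\mathfrak d_n$ with $m\mid n$. Now pull back by $\varsigma^n$, using Lemma 3.2. ∎

## 4. Jets and multiplicities

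This chapter applies the previous construction to the jets of $f$ and defines the numbers $c_{\mu,n}$.

### 4.1 A good open set

Choose a smooth affine open $U$ as in Lemma 2.2 on which $f$ is flat, and which has étale coordinates $t=(t_1,\dots,t_d)$. The open set $U_n=\bigcap_{j=0}^nf^{-j}U$ is affine, and its coordinate ring is generated by the $\sigma^j\mathcal O(U)$ with $j\le n$. Put $R=\bigcup_n\mathcal O(U_n)$. Then $\operatorname{Spec}R$ consists of the scheme points whose forward orbit stays in $U$, and $\sigma\colon R\to R$ is flat.

The generic image of $(f^n)^*$ on $1$-forms is constant for $n\geq d$. Let $d'$ be its rank. After shrinking $U$, the images of $(f^d)^*$ and $(f^{d+1})^*$ span the same free direct summand $\Omega'$ of $\Omega_{R/k}$. Then $f^*$ induces an isomorphism $\sigma^*\Omega'\to\Omega'$, and the image of $(f^n)^*$ spans $\Omega'$ for all $n\geq d$.

### 4.2 The jet cocycle

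Let $\mathbf T\colon F\to F[[T_1,\dots,T_d]]$ be Taylor expansion with respect to $t$, and write $\mathbf Ta=\sum_\alpha\partial_\alpha(a)T^\alpha$. Let $\varphi$ be the $\sigma$-semilinear continuous ring endomorphism of $F[[T]]$ with $\varphi(T)=\mathbf T(\sigma t)-\sigma t$. The chain rule reads $\varphi\mathbf T=\mathbf T\sigma$. Hence
$$\varphi^n(T)=\mathbf T(\sigma^nt)-\sigma^nt.$$

Fix $r\geq1$, and let $\tilde A_n$ be the matrix of $\varphi^n$ on $J=R[T]/(T)^{r+1}$. If $f$ is inseparable, this matrix is singular, so we pass to an invertible part.

**Lemma 4.1.** *There is $n_1$ such that the $R$-span $J'$ of $\varphi^n(J)$ is the same for all $n\geq n_1$. It is a subalgebra $R[T'_1,\dots,T'_{d'}]/(T')^{r+1}$ of $J$, on which $\varphi$ has a matrix $A\in\mathrm{GL}_M(R)$, where $M=\binom{r+d'}{r}$.*

*Proof.* Extend $\sigma$ to an automorphism of $\overline F$. By Fitting's lemma, the eventual rank of the powers of a semilinear operator is additive along invariant filtrations. The graded pieces of $J$ are symmetric powers of $\Omega_{R/k}$. So $\tilde A_n$ has generic rank $M$ for large $n$.

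At each point of $\operatorname{Spec}R$, the image of $\tilde A_n$ is a subalgebra containing $d'$ elements of $(T)$ with independent linear parts. The rank there is thus at least $M$. Hence the rank is constant, and the span is a direct summand that does not depend on $n$.

Lift a basis of $\Omega'$ to elements $T'_j\in J'\cap(T)$. Their monomials of degree at most $r$ form a basis of $J'$. Finally $\varphi(J')$ spans $J'$, so $A$ is invertible. ∎

We use the same basis of $\Omega'$ for all $r$.

For an endomorphism $g$ of a finite local algebra $Q$ over a field, let $\operatorname{mult}(g)$ be the dimension of $Q/(gq-q:q\in Q)$. It is upper semicontinuous in $g$.

Let $x\in U_n$ be a fixed point of $f^n$, and let $\mu\le r$. By Nakayama's lemma, $x$ is isolated of multiplicity $\mu$ if and only if $\operatorname{mult}\tilde A_n(x)=\mu$.

Let $\iota$ be the matrix of the inclusion $J'\to J$, and let $\psi$ be the matrix of $\varphi^{n_1}\colon J\to J'$. With $\psi_n=A_{n-n_1}\sigma^{n-n_1}(\psi)$, we have
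$$\tilde A_n=\iota\,\psi_n,\qquad A_n=\psi_n\,\sigma^n(\iota).\tag{4.1}$$
The two composites of a pair of morphisms have isomorphic fixed point schemes. So $\tilde A_n$ and $A_n$ have the same multiplicity under any specialisation that identifies $\sigma^n(\iota)$ with $\iota$.

### 4.3 The numbers $c_{\mu,n}$

Apply Chapter 3 to the matrix $A$ of Lemma 4.1. We obtain a group $G=G^{(r)}$ of automorphisms of $\overline F[T']/(T')^{r+1}$, with cosets $G_n$.

**Definition 4.2.** For $\mu\le r$, let $c_{\mu,n}$ be the proportion of the components of $G_n$ on which the generic value of $\operatorname{mult}$ is $\mu$.

Proposition 6.2 will show that this does not depend on $r$. Let $\varpi$ be the prime-to-$p$ part of $\#\pi_0(G^{(1)})$.

**Proposition 4.3.** *The sequence $(c_{\mu,n})_n$ is a gcd sequence whose period divides $\varpi$ times a power of $p$.*

*Proof.* Put $P=\#\pi_0(G)$. The coset $G_n$ depends only on $n$ modulo $P$. For $u$ coprime to $P$, the map $K\mapsto K^u$ on $\pi_0(G)$ takes the components of $G_n$ bijectively to those of $G_{un}$.

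Choose $g\in K$ of generic, that is, minimal multiplicity. For a large prime $u'\equiv u\pmod P$, the linear map $1+g+\dots+g^{u'-1}$ is invertible. Then $g^{u'}-1$ and $g-1$ have the same image, so $\operatorname{mult}(g^{u'})=\operatorname{mult}(g)$. Thus the generic multiplicity on $K^u$ is at most that on $K$. Using the inverse of $u$ modulo $P$, we get equality. So $c_{\mu,un}=c_{\mu,n}$, which gives $c_{\mu,n}=c_{\mu,\gcd(n,P)}$.

The ring $\mathcal B_i$ for $1$-jets is a subring of the one for $r$-jets. By (T), the homomorphism $G^{(r)}\to G^{(1)}$ is therefore dominant, and so surjective. Its kernel is unipotent, so the component group of the kernel is a $p$-group. Hence $P/\varpi$ is a power of $p$. ∎

## 5. Equidistribution of places

This chapter regards $F$ as the function field of a curve through the fixed points of $f^n$, and determines the limiting behaviour of the corresponding places.

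### 5.1 A curve through the fixed points

Put $\delta=\sigma^nt-t\in F^d$. The class $L(t)$ is big and nef, with self-intersection $e_0=[F:k(t)]$. We have $L(\delta)\le L(\sigma^nt)+L(t)$ and $L(\sigma^nt)\le L(\delta)+L(t)$. By (2.1) and $H\le CL(t)$,
$$(1-C\rho^n)L(\sigma^nt)\le L(\delta)\le(1+C\rho^n)L(\sigma^nt).$$
So for large $n$ the extension $F/k(\delta)$ is finite, of degree
$$E_n=L(\delta)^d\sim e_0\Lambda^n.$$

Put $\theta_j=\delta_j/\delta_d$ for $j<d$. Then $F$ is a function field of one variable over $k(\theta)$. Let $h_n(S)=\sum_v\lambda_v(S)\deg v$ be its height, where $v$ runs over its normalised discrete valuations. This is the degree of $L(S)$ on the generic fibre of $\theta$, so it is at most $L(S)\cdot L(\delta)^{d-1}$. By (2.1),
$$h_n(\sigma^jS)\le C_S\,\rho^{n-j}E_n\qquad(0\le j\le n).\tag{5.1}$$

Let $\mathcal V_n$ be the set of zeros of $\delta_d$. For $v\in\mathcal V_n$, put $w_v=v(\delta_d)$ and $\bar v=v/w_v$, so that $\bar v(\delta_j)=1$ for all $j$. Since $\sum w_v\deg v=E_n$, the weights
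$$\nu_n(v)=w_v\deg v/E_n$$
define a probability measure on $\mathcal V_n$. For finite $S$ and $a\in F^*$, the definition of $h_n$ and the product formula give
$$\int\lambda_{\bar v}(S)\,d\nu_n\le\frac{h_n(S)}{E_n},\qquad\int\max(0,\bar v(a))\,d\nu_n\le\frac{h_n(\{a\})}{E_n}.\tag{5.2}$$

Let $x\in U_n$ be a fixed point of $f^n$ of multiplicity $\mu$. Near $x$, the fixed point scheme is $\{\delta=0\}$. The equations $\delta_j=\theta_j\delta_d$ define a local complete intersection curve over $k(\theta)$, on which $\delta_d$ is not a zero divisor. Away from $x$, this curve is the generic fibre of $\theta$. So it is integral near $x$, with function field $F$. By [Fu, Ex. 1.2.3],
$$\sum_{v\text{ centred at }x}w_v\deg v=\mu.\tag{5.3}$$

For finite $S\subset F$, put $\Sigma_S(v)=\sum_{j=0}^n\lambda_{\bar v}(\sigma^jS)$.

**Lemma 5.1.** *As $n\to\infty$, $\Sigma_S$ tends to $0$ in $\nu_n$-probability.*

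*Proof.* By (5.1) and (5.2), the terms with $j\le n-c$ have total expectation $O(\rho^c)$. So it suffices to treat the term $j=n-b$ for each fixed $b$.

For fixed $a\in F^*$, we have $\bar v(a)\to0$ in probability. If $P$ is a nonzero polynomial, expanding $P(\sigma^nt)=P(t+\delta)$ shows that $\bar v(P(\sigma^nt))\to0$ as well. Each $a\in F$ satisfies a monic equation over $k(\sigma^bt)$. Applying $\sigma^{n-b}$ to this equation gives $\lambda_{\bar v}(\{\sigma^{n-b}a\})\to0$. ∎

### 5.2 The limit measure

Fix a class $i$ modulo $m$. From now on $n\equiv i$, and we identify sequences that agree for large $n$. Let $\mathcal B^{[b]}\cong\mathcal B_{i-b}$ be the ring of sequences $(\beta_{n-b})_n$ with $\beta\in\mathcal B$. These rings increase with $b$. Their union $\mathcal B^{[\infty]}$ is a countable domain, which contains the entries of $\tilde A_n$ by (4.1). Let $\mathcal K$ be its fraction field. By Theorem 3.1, each $\beta\in\mathcal K^*$ has a value $\beta_n\in F^*$ for large $n$.

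Say that an element of $F$ is *built from* $S$ if it is a $k$-linear combination of products $\prod_{j=0}^n\sigma^j(a_j)$ with $a_j\in S$. For each $\beta\in\mathcal B^{[\infty]}$, the terms $\beta_n$ are built from one finite set $S$. Hence $\bar v(\beta_n)\geq-\Sigma_S(v)$. By (5.1), the quantity
$$\hat h(\beta)=\limsup h_n(\{\beta_n\})/E_n$$
is finite on $\mathcal B^{[\infty]}$, and therefore on $\mathcal K$.

By (5.2), the laws of the vectors $(\bar v(\beta_n))_{\beta\in\mathcal K^*}$ form a tight sequence of measures on $\mathbf R^{\mathcal K^*}$. (Coordinates that are not yet defined are set to $0$.) By Prokhorov's theorem, every subsequence has a weakly convergent subsequence. Let $\nu$ be any such limit. Then:

- $\nu$-almost every point $v$ is a real valuation of $\mathcal K$ with $v(\delta_j)=1$;
- almost every $v$ is nonnegative on $\mathcal B^{[\infty]}$, by Lemma 5.1;
- for $\beta\in\mathcal K^*$, we have
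$$\int\max(0,v(\beta))\,d\nu\le\hat h(\beta).\tag{5.4}$$

Embed $F$ in $\mathcal K$ as the constant sequences. By (5.1), $\hat h$ vanishes on $F(\theta)$. So almost every $v$ is trivial on $F(\theta)$.

**Theorem 5.2.** *Let $\mathfrak p$ be a prime of $\mathcal B_i$ containing $\mathfrak d$. If $\mathfrak p$ is not minimal over $\mathfrak d\mathcal B_i$, then $v$ has centre $\mathfrak p$ with probability $0$. If it is minimal, and corresponds to $a_{\mathfrak p}$ of the $a$ components of $G_i$, then this probability is $a_{\mathfrak p}/(e_0a)$.*

*Proof. Step 1: non-minimal primes.* Put $D=\dim G$. The $F$-algebra $\mathcal B_i/\mathfrak p$ has dimension at most $D-1$. So the image of $\mathcal B_i^{\le s}$ in it has $F$-dimension at most $C_{\mathfrak p}s^{D-1}$.

Let $\omega_1=1,\omega_2,\dots,\omega_\Lambda$ be a basis of $F$ over $\sigma F$. For $0\le c<b$, let $W_{c,b}$ be the set of the $\Lambda^{b-c}$ sequences
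$$\prod_{j=c+1}^b\sigma^{n-j}(\omega_{l_j}).$$
The set $W_{0,b}$ is a basis of $\sigma^{n-b}F$ over $\sigma^nF$, and it contains $W_{c,b}$. By Lemma 3.2, the part of $\mathcal B^{[b]}$ of degree at most $s$ equals $\sum_{\omega\in W_{0,b}}\omega\mathcal B_i^{\le s}$. Its image modulo $\mathfrak p\mathcal B^{[b]}$ therefore has $F$-dimension at most
$$\Lambda^bC_{\mathfrak p}s^{D-1}.$$

On the other hand, by Proposition 3.4, some $D$ of the generators of $\mathcal B_{i-b}$ are algebraically independent over $\mathcal A$. Multiply their monomials of degree at most $s$ by the elements of $W_{c,b}$. This gives at least $\Lambda^{b-c}s^D/D!$ elements of $\mathcal B^{[b]}$ that are linearly independent over $F$.

Fix $s>D!\,C_{\mathfrak p}\Lambda^c$. Note that $s$ does not depend on $b$. Some nonzero $F$-linear combination $\beta$ of these elements lies in $\mathfrak p\mathcal B^{[b]}$. We bound its height with (5.1). The coefficients in $F$ contribute nothing to $\hat h$, the set $W_{c,b}$ contributes $O(\rho^c)$, and the generators at time $n-b$ contribute $O(s\rho^b)$. So
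$$\hat h(\beta)\le C\rho^c+Cs\rho^b,$$
with $C$ independent of $b$, $c$ and $s$.

Let $v(\mathfrak p)$ be the minimum of $v$ on a finite generating set of $\mathfrak p$. Almost surely $v(\beta)\geq v(\mathfrak p)\ge0$. By (5.4),
$$\int v(\mathfrak p)\,d\nu\le C\rho^c+Cs\rho^b.$$
Let $b\to\infty$, and then $c\to\infty$. We find that $v(\mathfrak p)=0$ almost surely.

*Step 2: the weights.* The algebra $\mathcal C$ of Proposition 3.4 is a subring of $\mathcal K$. Its fraction field $\mathcal K_1$ is a function field of one variable over $F(\theta)$, of degree $e_0a$ over $F(\theta,\delta_d)$. Almost every $v$ restricts on $\mathcal K_1$ to $\operatorname{ord}_Q/e_Q$, where $Q$ is a zero of $\delta_d$ and $e_Q=\operatorname{ord}_Q\delta_d$. Let $\nu(Q)$ be the probability of obtaining $Q$.

By Riemann's inequality, for each $l\ge1$ there is $y\in\mathcal K_1^*$ with
$$\operatorname{div}y\geq lQ-l'(\delta_d)_\infty,\qquad l'=\frac{l\deg Q}{e_0a}+O(1).$$
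The $j$-th coefficient of the characteristic polynomial of $y$ over $F(\theta,\delta_d)$ is a polynomial in $\delta_d$ of degree at most $jl'$. Since $\hat h(\delta_d)=1$ and $\hat h$ vanishes on $F(\theta)$, this gives $\hat h(y)\le l'$. By (5.4), $\nu(Q)\,l/e_Q\le l'$. Letting $l\to\infty$, we obtain
$$\nu(Q)\le\frac{e_Q\deg Q}{e_0a}.$$
Both sides sum to $1$ over all $Q$, so equality holds for every $Q$.

The minimal primes $\mathfrak p$ over $\mathfrak d\mathcal B_i$ correspond bijectively to the maximal ideals $\mathfrak n$ of $\mathcal C$, and $[\mathcal C/\mathfrak n:F]=a_{\mathfrak p}$. The ring $\mathcal C_{\mathfrak n}$ is regular with parameters $\delta_1,\dots,\delta_d$, so
$$\mathcal C_{\mathfrak n}[\theta]/(\delta_d)=(\mathcal C/\mathfrak n)[\theta].$$
A place centred at $\mathfrak n$ and trivial on $F(\theta)$ must have the zero ideal as its centre in this ring. So there is exactly one such place $Q$, and it has $e_Q=1$ and $\deg Q=a_{\mathfrak p}$. As $\mathcal B_i$ has countably many primes, Step 1 shows that almost every $v$ above $Q$ has centre $\mathfrak p$. ∎

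## 6. The fixed point count

A place with large $w_v$ need not be centred at a fixed point of small multiplicity, or even inside $U$. This chapter shows that the limit measure nevertheless counts actual points.

### 6.1 A bound for Taylor coefficients

**Lemma 6.1.** *For each finite $S_0\subset F$ there is a finite $S\subset F$ such that, for all $n$, all $v\in\mathcal V_n$ and all $\beta$ built from $S_0$,*
$$\bar v(\partial_\alpha\beta)\geq-(|\alpha|+1)\Sigma_S(v).$$

*Proof.* We begin with Eisenstein's classical argument. An element $a\in F$ is separable over $k(t)$. So $y=\mathbf Ta-a$ satisfies an equation $y=Q(T,y)$, where $Q$ is a polynomial over $F$ containing neither of the monomials $1$ and $y$. By induction, the coefficients of $y$ in degree $j$ are integer polynomials of degree at most $2j-1$ in the coefficients of $Q$.

Hence there is a finite $S\supseteq S_0$ such that $v'(\partial_\alpha a)\geq-|\alpha|\lambda_{v'}(S)$ for all $a\in S_0\cup\sigma(t)$, all $\alpha\neq0$, and all valuations $v'$ of $F/k$. We apply this to $v'=\bar v\circ\sigma^j$.

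Put $\lambda_j=\lambda_{\bar v}(\sigma^jS)$. For a power series, put $V(\sum c_\alpha T^\alpha)=\inf(\bar v(c_\alpha)+|\alpha|\Sigma_S(v))$. The chain rule gives
$$\mathbf T(\sigma^ja)=\sum_\alpha\sigma^j(\partial_\alpha a)\,\varphi^j(T)^\alpha.$$
Taking $a\in\sigma(t)$, we find by induction on $j$ that $V(\varphi^jT)\geq\lambda_j+\dots+\lambda_n$. Taking $a\in S_0$, we then get $V(\mathbf T\sigma^ja)\geq-\lambda_j$. Multiplying over $j$ yields $V(\mathbf T\beta)\geq-\Sigma_S(v)$. ∎

### 6.2 Points of given multiplicity

**Proposition 6.2.** *Let $\mu\le r$. The number of fixed points of $f^n$ in $U_n$ of multiplicity $\mu$ is $(c_{\mu,n}/\mu+o(1))\Lambda^n$.*

*Proof.* Let $\mathcal V_n(\mu)$ be the set of places centred at these points. By (5.3), it suffices to show that $\nu_n(\mathcal V_n(\mu))\to c_{\mu,i}/e_0$ along any subsequence that has a weak limit $\nu$ as in §5.2.

Let $\Phi_l$ be the truncation of $\varphi^n(T_l)-T_l=\mathbf T\delta_l-\delta_l$ to degree at most $r$. Let $\Xi$ be the matrix of the map $J^d\to J$ given by $(q_l)\mapsto\sum q_l\Phi_l$. Let $Z$ be a finite generating set of $\mathcal O(U)$. The differences $\sigma^nz-z$, for $z\in Z$, generate $\mathfrak d$.

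Let $\mathcal T\subset\mathcal B^{[\infty]}$ consist of the nonzero elements among these differences and the minors of $\Xi$. Consider the following condition on a valuation $v$. It depends only on the signs of $v$ on $\mathcal T$.

> **(∗)** The valuation $v$ is nonnegative on $\mathcal T$ and positive on the differences, and the reduction of $\Xi$ has a cokernel of dimension $\mu$.

Let $\mathcal E$ be the set of valuations of $\mathcal K$ that are nonnegative on $\mathcal B^{[\infty]}$ and satisfy (∗). By (4.1) and Theorem 5.2,
$$\nu(\mathcal E)=c_{\mu,i}/e_0.$$

A place $v\in\mathcal V_n$ lies in $\mathcal V_n(\mu)$ if and only if it satisfies (∗) and is nonnegative on $\sigma^jZ$ for $0\le j\le n$. Indeed, these conditions say that $v$ has a centre in $U_n$, that this centre lies in the fixed point scheme, and that it has multiplicity $\mu$.

*Upper bound.* On $\mathcal V_n(\mu)$ we have $w_v\le r$ by (5.3), so $\bar v$ takes values in $\frac1{r!}\mathbf Z$. The vectors that satisfy (∗) and take such values on $\mathcal T$ form a closed set. Weak convergence gives $\limsup\nu_n(\mathcal V_n(\mu))\le\nu(\mathcal E)$.

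*Lower bound.* The set $\mathcal E$ is covered by countably many of the open sets $O$ from Lemma 6.3 below. For any finite union $O'$ of these, Lemma 5.1 and weak convergence give $\liminf\nu_n(\mathcal V_n(\mu))\geq\nu(O')$. Hence the lower limit is at least $\nu(\mathcal E)$. ∎

**Lemma 6.3.** *For each $v^*\in\mathcal E$ there are a neighbourhood $O$ of $v^*$, a finite $S\subset F$ and $\epsilon>0$ with the following property. For large $n$, every $v\in\mathcal V_n$ with $\bar v\in O$ and $\Sigma_S(v)\le\epsilon$ lies in $\mathcal V_n(\mu)$.*

*Proof. Step 1: choices.* Let $\mathfrak q\subset\mathcal B^{[\infty]}$ be the centre of $v^*$. Over its residue field, the quotient by the $\Phi_l$ and $(T)^{r+1}$ is a local algebra of dimension $\mu\le r$. So each $T_j^r$ vanishes in it. Clearing denominators gives identities in $\mathcal B^{[\infty]}[T]$ of the form
$$\Delta\,T_j^r=\sum_lP_{jl}\Phi_l+Q_j+Q'_j,\tag{6.1}$$
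where $\Delta\notin\mathfrak q$, the coefficients of $Q_j$ lie in $\mathfrak q$, and $Q'_j\in(T)^{r+1}$.

Choose $\eta\in(0,1)$ below all positive values of $v^*$ on $\mathcal T$ and on the coefficients of the $Q_j$. Put $\epsilon=\eta/(r+2)^2$. Define $O$ by two requirements: these values stay above $\eta$, and the values on $\Delta$ and on the rest of $\mathcal T$ lie in $(-\epsilon,\epsilon)$.

Choose $S_0$ from which we can build the $\delta_l$, the elements of $\mathcal T$, the coefficients in (6.1), and the elements of $\sigma^jZ$ for $j\le n$. Take $S$ as in Lemma 6.1. If $v$ is as in the statement, each such element $\beta$ satisfies
$$\bar v(\partial_\alpha\beta)\geq-(|\alpha|+1)\epsilon.\tag{6.2}$$

*Step 2: moving the place.* Embed $F$ in its completion $k_v((\pi))$. Substituting $\pi(1+u)$ for $\pi$ defines a $k$-algebra homomorphism $\tau\colon F\to k_v[[\pi,u]][\pi^{-1}]$.

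For real $\gamma\ge0$, let $v_\gamma$ be the monomial valuation on this ring with $v_\gamma(\pi)=1/w_v$ and $v_\gamma(u)=\gamma$. Its value on a fixed nonzero element is continuous in $\gamma$. For $a\in F^*$ we have $v_\gamma(\tau a)=v_\gamma(a)=\bar v(a)$. Since $(1+u)^j\neq1$ for $j\ne0$, we also have
$$v_0(\tau a-a)=\bar v(a)\qquad\text{whenever }\bar v(a)\neq0.\tag{6.3}$$

Put $\mathsf T=\tau t-t$ and $y(\gamma)=\min_jv_\gamma(\mathsf T_j)$. The vector $\mathsf T$ is divisible by $u$, so $y(\gamma)\to\infty$ as $\gamma\to\infty$. As $F/k(t)$ is separable, Taylor's formula $\tau a=\sum\partial_\alpha(a)\mathsf T^\alpha$ holds $u$-adically. In particular $\mathsf T\neq0$, so $y$ is a continuous real function.

*Step 3: a gap.* Suppose that $y=y(\gamma)\geq\epsilon$. Then $\Phi_l(\mathsf T)$ differs from $\tau\delta_l-\delta_l$ by the terms of order greater than $r$ in Taylor's formula. By (6.2),
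$$v_\gamma(\Phi_l(\mathsf T))\geq\min\bigl(1,\ (r+1)y-(r+2)\epsilon\bigr).$$
Substitute $\mathsf T$ in (6.1), for an index $j$ with $v_\gamma(\mathsf T_j)=y$. We obtain
$$\epsilon+ry\geq\min\bigl(\eta-\epsilon,\ (r+1)y-(r+3)\epsilon\bigr).$$
So either $y\le(r+4)\epsilon$ or $y\geq(\eta-2\epsilon)/r$. By the choice of $\epsilon$, the second bound is strictly larger than the first. The function $y$ is continuous and tends to infinity, so $y(0)>(r+4)\epsilon$.

*Step 4: conclusion.* For $\beta$ as in (6.2), Taylor's formula now gives $v_0(\tau\beta-\beta)\geq y(0)-2\epsilon>\epsilon$. By (6.3), either $\bar v(\beta)=0$ or $\bar v(\beta)>\epsilon$. Hence $v$ is nonnegative on $\sigma^jZ$ for $j\le n$, and has the same signs on $\mathcal T$ as $v^*$. Thus $v\in\mathcal V_n(\mu)$. ∎

### 6.3 The main theorem

**Theorem 6.4.** *Parts 1 and 2 of Theorem 1.1 hold.*

*Proof.* The $c_{\mu,n}$ are periodic in $n$, so Proposition 6.2 shows that they do not depend on $r$. By definition $\sum_{\mu\le r}c_{\mu,n}\le1$ for every $r$.

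By Lemma 2.1, only $O(n\rho^n\Lambda^n)$ isolated fixed points of $f^n$ have an orbit that leaves $U$. Part 1 now follows from Propositions 4.3 and 6.2.

By (5.3), at most $E_n/r$ fixed points in $U_n$ have multiplicity greater than $r$. Also $\sum_{\mu>r}c_{\mu,n}/\mu\le1/r$. Hence
$$\limsup_{n\to\infty}|f_n/\Lambda^n-\kappa_n|\le(e_0+1)/r$$
for every $r$, which proves part 2. ∎

The series for $\kappa_n$ converges uniformly. So $\kappa$ extends to a continuous function on the ring $\mathcal D_f$, and this function is invariant under multiplication by units.

## 7. Positivity

This chapter shows that $\kappa$ is not identically zero. The difficulty is to find a periodic point that is in general position for all $r$ at once.

Choose a closed set $B\subsetneq X$ such that $U\cap f^{-1}(X\setminus B)\to X\setminus B$ is finite and flat of degree $\Lambda$. Let $B_j\subsetneq X$ be the closure of $f^j(B\cap\operatorname{Spec}R)$.

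**Lemma 7.1.** *There is $j_0$ with the following property. If $I\subseteq R$ is a nonzero ideal with $\sigma(I)R=I$, then every closed periodic point of $V(I)$ lies in $\bigcup_{j\le j_0}B_j$.*

*Proof.* Take a nonzero $u\in\mathcal O(U)$ vanishing on $B\cap U$. With $C_u$ as in Lemma 2.1, choose $j_0$ such that $\sum_{j>j_0}C_u\rho^j\le\frac12$. Suppose that a periodic point $x\in V(I)$ lies outside the stated union.

By flatness, $f$ maps generic points of $V(I)$ to generic points of $V(I)$. So one of the finitely many that specialise to $x$ is periodic, say $f^l(\zeta)=\zeta$. Then $\sigma^l$ is a flat local endomorphism of the Artinian ring $\mathcal O_\zeta/I\mathcal O_\zeta$. Comparing lengths shows that $\sigma^l(\mathfrak m_\zeta)$ generates $\mathfrak m_\zeta$.

Let $z_1,\dots,z_c$ be regular parameters at $\zeta$. Their differentials are independent at $\zeta$, since $k$ is perfect. For every $b$, they span the same space as the differentials of the $\sigma^{lb}z_i$. So they lie in the fibre of $\Omega'$. Pullback is injective on the fibres of $\Omega'$. Therefore the $\sigma^jz_i$ have independent differentials at each point of
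$$Z_j=f^{-j}(\zeta)\cap\operatorname{Spec}R.$$
Thus $Z_j$ is a *reduced* finite scheme over $k(\zeta)$.

By the choice of $B$,
$$\deg Z_{j+1}\geq\Lambda\bigl(\deg Z_j-\deg(Z_j\cap B)\bigr).$$
The set $Z_j\cap B$ is empty for $j\le j_0$, because $x\notin B_j$. For larger $j$, it has degree at most $C_u\rho^j\Lambda^j$, by reducedness and Lemma 2.1. Hence $\deg Z_j\geq\Lambda^j/2$ for all $j$.

But $Z_j\subseteq V(I)$, and $I$ contains a nonzero element of $\mathcal O(U)$. Lemma 2.1 then gives $\deg Z_j=O(\rho^j\Lambda^j)$, a contradiction. ∎

**Theorem 7.2.** *There is $n_0$ such that $\kappa_n>0$ for all positive multiples $n$ of $n_0$.*

*Proof.* By (2.1), the map $f\times f$ also has large topological degree. Apply Lemma 7.1 to it, with the open set $U\times U$, the ring $R\otimes_kR$ and the closed set $(B\times X)\cup(X\times B)$. For the resulting $j_0$, put $U^*=U\setminus\bigcup_{j\le j_0}B_j$.

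Suppose that $f$ and $U^*$ are defined over $\mathbf F_q$, with Frobenius $\phi$. Hrushovski's theorem says that an irreducible correspondence dominating both factors meets the graph of $\phi^j$ for all large $j$ ([Hr]; [Va, Thm. 0.1]). So there is $x\in U^*(k)$ with $f(x)=\phi^j(x)$. As in [Fa], the orbit of $x$ consists of Galois conjugates of $x$. So $x$ is periodic, say of period $n_0$, and its orbit lies in $U^*$.

Let $n$ be a multiple of $n_0$. By Lemma 2.2, $x$ is a fixed point of $f^n$ of some finite multiplicity $r$. We work with $r$-jets. Multiplying $n$ by a large prime changes neither $\kappa_n$ nor, by the proof of Proposition 4.3, this multiplicity. So we may assume $n\geq n_1$. Then $\operatorname{mult}A_n(x)=r$ by (4.1).

Let $i$ be the class of $n$. Let $\mathcal B^\circ\subset\mathcal B_i$ be generated over $R\otimes R$ by the generators. Let $\mathcal M_s\subset\mathcal B^\circ$ be the submodule spanned by the monomials of degree at most $s$.

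Applying $\sigma$ to each term of a sequence is semilinear over $\sigma\otimes\sigma$, and $\sigma(A_n)=A^{-1}A_n\sigma^n(A)$. As in Lemma 3.2, this gives an isomorphism $(\sigma\otimes\sigma)^*\mathcal M_s\cong\mathcal M_s$. So the first nonzero Fitting ideal of $\mathcal M_s$ satisfies the hypothesis of Lemma 7.1. Hence $\mathcal M_s$ is free at $(x,x)$ for every $s$, and $\mathcal B^\circ$ is flat over $R\otimes R$ there.

The restriction of $\mathcal B^\circ$ to the diagonal is thus flat over $\mathcal O_{X,x}$. By going down, its point $(x,x,A_n(x))$ is a specialisation of a point of the generic fibre, which is $G_n$. By semicontinuity, some component of $G_n$ has generic multiplicity $\mu\le r$. So $c_{\mu,n}>0$. ∎

## 8. Zeta functions and orbit counting

This chapter proves the remaining theorems of the introduction and gives examples in every dimension.

### 8.1 Maps without distortion

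**Theorem 8.1.** *Let $f$ be separable, and let $A_n$ be the matrix of $(f^n)^*$ in the basis $dt_1,\dots,dt_d$. Suppose that every polynomial $P$ over $\mathcal A$ with $P(A_n)=0$ for all $n$ has constant term zero. Then $\kappa_n=1$ for all $n$.*

A nonzero polynomial of this kind is precisely a first-order algebraic differential equation satisfied by all the iterates. The positive iterates of an inseparable map satisfy $\det df^n=0$, so all its iterates satisfy $\det df^n(\det df^n-1)=0$. Thus Theorem 1.2 follows.

*Proof.* The hypothesis says that the zero matrix lies in the closure of the generic fibre of $\bigcup Y_i$. By (T), it lies in the closure of $G^{(1)}\subseteq\mathrm{GL}_d$. Translating, we see that it lies in the closure of every component. So $\det(g-1)$ vanishes identically on no component, and $c_{1,n}=1$. ∎

*Example 8.2.* Let $e\geq d+2$ be coprime to $p$, and consider the endomorphism of $\mathbf P^d$ given by
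$$f(x)=\mathsf M\,(x_1^e,\dots,x_d^e)^{\mathsf t}+b.$$
Here $\mathsf M\in\mathrm{GL}_d(k)$, and neither $b$ nor $\mathsf M^{-1}b$ has a zero coordinate. We claim that $f_n\sim e^{dn}$.

The critical values in $\mathbf A^d$ form $d$ hyperplanes. Any other point has a grid of $e^d$ preimages, and at least $(e-d)e^{d-1}\geq2e^{d-1}$ of these are again not critical values. By Lemma 2.1, the unramified backward orbit of such a point is Zariski dense. This applies to $0$ and to $f^2(0)$.

Take $x$ and $z$ in these two backward orbits. Then $f^n(x)=f^j(z)$ for some $n$ and $j$, with $A_n(x)=0$ and $f^j$ étale at $z$. Let $P$ be a relation as in Theorem 8.1, with denominators cleared. The component of $\{f^nx=f^jz\}$ through our point dominates both factors. By Lemma 3.2, $P(x,z,A_n(x)A_j(z)^{-1})$ vanishes on it. So $P(x,z,0)=0$ for a dense set of pairs $(x,z)$, and Theorem 8.1 applies. ◊

### 8.2 The zeta function

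**Theorem 8.3.** *The series $\zeta_f$ has radius of convergence $1/\Lambda$. If $\kappa$ is not identically $1$, then $\zeta_f$ is not meromorphic at $1/\Lambda$. If $(\kappa_n)$ is not periodic, then $|z|=1/\Lambda$ is a natural boundary.*

*Proof.* As $f_n\ge0$, the series $\zeta_f$ and $Z_f=z\zeta_f'/\zeta_f=\sum f_nz^n$ have the same radius of convergence. It equals $1/\Lambda$ by Theorems 6.4 and 7.2.

For a root of unity $\omega$, let $\hat\kappa(\omega)$ be the mean value of $\kappa_n\omega^n$. By Theorem 6.4,
$$\lim_{y\to1^-}(1-y)\,Z_f(y\omega/\Lambda)=\hat\kappa(\omega).$$
If $\zeta_f$ is meromorphic at $\omega/\Lambda$, this limit is minus its order there, and hence an integer.

Suppose that $\kappa$ is not identically $1$. It is continuous and not identically $0$, so $0<\hat\kappa(1)<1$. Moreover $|\hat\kappa(\omega)|\le\hat\kappa(1)$. Thus $\zeta_f$ is not meromorphic at $\omega/\Lambda$ whenever $\hat\kappa(\omega)\neq0$.

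If $(\kappa_n)$ is not periodic, infinitely many of the Fourier coefficients $\hat\kappa(\omega)$ are nonzero. By invariance under units, $\hat\kappa(\omega)$ depends only on the order of $\omega$. The primitive $l$-th roots of unity become dense in the circle as $l\to\infty$, which gives the natural boundary. ∎

*Example 8.4.* Let $f$ be a polynomial map of $\mathbf A^d$ of large topological degree whose first coordinate is $x_1^e$, with $e\geq2$ and $p\nmid e$. The other coordinates are unrestricted.

At an isolated fixed point of $f^n$, the fixed point scheme is a relative complete intersection over that of $x_1\mapsto x_1^{e^n}$, and so is flat over it. If $x_1\neq0$, the multiplicity is thus at least $|e^n-1|_p^{-1}$. Hence $\kappa_n\le|e^n-1|_p$. Along $n=n_0(p-1)p^j$, the numbers $\kappa_n$ are positive and tend to $0$. So $(\kappa_n)$ is not periodic, and $\zeta_f$ has a natural boundary. ◊

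For the maps in the fifth example of §1.1 that have large topological degree, we have $\kappa_n\le p^{-d}$. Their zeta functions are therefore never rational.

### 8.3 The orbit counting function

**Theorem 8.5.** *Theorem 1.4 holds.*

*Proof.* Since $f_n=O(\Lambda^n)$, points of smaller period are negligible, and $\ell P_\ell=(\kappa_\ell+o(1))\Lambda^\ell$. Summing over $\ell\le N$ gives $N\pi_f(N)/\Lambda^N=\Psi(N)+o(1)$, where
$$\Psi(x)=\sum_{j\geq0}\kappa(x-j)\Lambda^{-j}$$
is continuous on $\mathcal D_f$. So the set of accumulation points is the compact set $\Psi(\mathcal D_f)$. For each $x$, the points $x-j$ are dense in $\mathcal D_f$. Hence $\Psi(x)>0$ by Theorem 7.2.

Finally, $\kappa(x)=\Psi(x)-\Lambda^{-1}\Psi(x-1)$. So $\Psi$ is constant, or locally constant, exactly when $\kappa$ is. A continuous function on $\mathcal D_f$ is locally constant exactly when it has finite image, and exactly when it is periodic on the integers. ∎

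*Remark 8.6.* Let $f$ be an endomorphism of $\mathbf P^d$ of degree at least $2$ over any algebraically closed field of characteristic $p$. Spread it out over a finitely generated ring and specialise to $k$. The fixed point schemes are finite and flat over that ring, so specialisation does not increase their number of points. Thus $\limsup\frac1n\log f_n=\log\Lambda$ and $\pi_f(N)\asymp\Lambda^N/N$ over every such field.

## 9. Open problems

We end with the questions that the method leaves unanswered.

**Problem 9.1.** *Is $\kappa_n>0$ for every $n$, and is $\sum_\mu c_{\mu,n}=1$?* By the proof of Theorem 7.2, the first statement would follow from a single periodic orbit in $U^*$ of length coprime to $\varpi p$.

**Problem 9.2.** *Is there a power-saving error term in Theorem 1.1?* The compactness argument of Chapter 5 gives no rate.

**Problem 9.3.** *Is $\zeta_f$ transcendental for separable $f$ when $(\kappa_n)$ is periodic?* For $d=1$, this is what remains of Bridy's conjecture.

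**Problem 9.4.** *Does Theorem 1.1 extend to maps whose dominant dynamical degree is not the last one,* such as Hénon maps and surface automorphisms of positive entropy?
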